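\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\D{\mathscr{D}}
\def\ts{\widetilde{\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Mixed $A_p$-$A_\infty$ Estimates for Multilinear Operators\\ with and without Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve the mixed $A_p$-$A_\infty$ estimate of Li and Sun for multilinear Calder\'on-Zygmund operators in two directions. First, we remove the kernel. For an arbitrary operator, a weighted bound at one exponent in terms of the $A_{\vec P}$ constant alone implies a mixed bound at every exponent. The sharp $A_{\vec P}$ bound turns out to imply the Li-Sun estimate for all operators precisely when $p_1=\cdots=p_m=m+1$. Second, for Calder\'on-Zygmund operators and all $1<p_1,\dots,p_m<\infty$, we find the optimal bound as a function of the $A_{\vec P}$ constant and the $m+1$ individual $A_\infty$ constants. Both estimates need only weak $A_\infty$ constants.
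\end{abstract}

\section{Introduction and Main Results}

Quantitative weighted inequalities have been studied intensively since the work on the $A_2$ conjecture \cite{H,HL,HP}. This paper concerns the mixed estimate of Li and Sun \cite{LS} for multilinear Calder\'on-Zygmund operators. We ask how much of that estimate depends on the kernel, and what its optimal form is.

An $m$-linear operator $T$ is a Calder\'on-Zygmund operator \cite{GT} if it is bounded from $L^{r_1}\times\cdots\times L^{r_m}$ to $L^r$ for some $1\le r_i<\infty$ with $1/r=\sum 1/r_i$, and
\[
T(\vec f)(x_0)=\int_{(\bbR^n)^m}\mathcal K(x_0,\dots,x_m)\prod_{i=1}^m f_i(x_i)\,dx_1\cdots dx_m,
\qquad x_0\notin\bigcap_i\operatorname{supp}f_i.
\]
Here, with $\varrho=\sum_{k,l}|x_k-x_l|$, one requires that $|\mathcal K|\le C\varrho^{-mn}$ and that, for some $\varepsilon>0$, moving one $x_i$ by $h\le\frac12\max_k|x_i-x_k|$ changes $\mathcal K$ by at most $Ch^\varepsilon\varrho^{-mn-\varepsilon}$. An example is the Riesz transform $\mathcal R_1$, with kernel
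\[
\frac{\sum_{i=1}^m(x_0-x_i)\cdot\mathbf e}{(\sum_{i=1}^m|x_0-x_i|^2)^{(mn+1)/2}},\qquad \mathbf e=(1,0,\dots,0).
\]

We write the multiple weights of Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT} in a symmetric form. A weight is a measurable function which is positive and finite almost everywhere. Let $\vec P=(p_1,\dots,p_m)\in(1,\infty)^m$ and $1/p=\sum_{i=1}^m1/p_i$. We allow $p\le1$. Put
\[
\theta=(\theta_0,\dots,\theta_m)=(1/p,1/p_1',\dots,1/p_m'),\qquad\text{so that}\quad \sum_{i=0}^m\theta_i=m.
\]
The weights \emph{associated} with $\vec w=(w_1,\dots,w_m)$ are $\sigma_0=v_{\vec w}=\prod_{i=1}^m w_i^{p/p_i}$ and $\sigma_i=w_i^{1-p_i'}$, $1\le i\le m$. They satisfy $\prod_{i=0}^m\sigma_i^{\theta_i}=1$, and every tuple with this property is associated with some $\vec w$. With $\av g_Q$ denoting the average of $g$ over a cube $Q$, the class $A_{\vec P}$ is defined by
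\[
[\vec w]_{A_{\vec P}}^{1/p}:=\sup_Q\prod_{i=0}^m\av{\sigma_i}_Q^{\theta_i}<\infty.
\]
In this case every $\sigma_i$ lies in $A_\infty$ \cite{LOPTT}. We use the $A_\infty$ constant and its smaller, weak version (cf.\ \cite{AHT}),
\[
[\sigma]_{A_\infty}=\sup_Q\frac1{\sigma(Q)}\int_QM(\sigma\chi_Q),\qquad
[\sigma]^*_{A_\infty}=\max\Big\{1,\ \sup_Q\frac1{\sigma(2Q)}\int_QM(\sigma\chi_Q)\Big\}.
\]
The norm of $T$ from $L^{p_1}(w_1)\times\cdots\times L^{p_m}(w_m)$ to $L^p(v_{\vec w})$ is written $\|T\|_{\vec w}$.

For $m=1$, mixed estimates are due to Hyt\"onen and P\'erez \cite{HP} and to Hyt\"onen and Lacey \cite{HL}; see \cite{GL} for recent developments. The main theorem of Li and Sun \cite{LS} says that, for a multilinear Calder\'on-Zygmund operator and $p>1$,
\begin{equation}\label{eq:LS}
\|T\|_{\vec w}\le C[\vec w]_{A_{\vec P}}^{1/p}\sum_{j=0}^m\prod_{i\ne j}[\sigma_i]_{A_\infty}^{(1-\theta_i)_+}.
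\end{equation}
They showed that the exponents are sharp when $\max_ip_i\le p'/(mp-1)$. Dami\'an, Hormozi and Li \cite{DHL} extended (\ref{eq:LS}) to $p\le1$. The sharp bound in terms of the $A_{\vec P}$ constant alone is
\begin{equation}\label{eq:LMS}
\|T\|_{\vec w}\le C[\vec w]_{A_{\vec P}}^{\max\{1,p_1'/p,\dots,p_m'/p\}}.
\end{equation}
It was proved for $p_1=\cdots=p_m=m+1$ by Dami\'an, Lerner and P\'erez \cite{DLP}, and in general in \cite{LMS,CR,LN}. For $m\ge2$, neither right-hand side dominates the other. Zorin-Kranich \cite{ZK} recovered (\ref{eq:LMS}) from a mixed estimate in which the individual $A_\infty$ constants are replaced by a joint characteristic.

All these mixed estimates use a dyadic representation or a sparse domination of the operator. The quantitative extrapolation theorems of \cite{DGPP,HP,N} apply to arbitrary operators, but they do not improve a bound at the exponent where it is assumed. Our first result does.

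For $A,K_0,\dots,K_m\in[1,\infty)$, let $W(A,\vec K)$ be the set of all $\vec w\in A_{\vec P}$ with $[\vec w]_{A_{\vec P}}^{1/p}\le A$ and $[\sigma_i]^*_{A_\infty}\le K_i$ for $0\le i\le m$. For $\alpha\in\bbR^{m+1}$ set
\begin{equation}\label{eq:Phi}
\Phi(\alpha)=\max\Big\{\prod_{i=0}^mk_i^{\alpha_i}:\ 1\le k_i\le K_i,\quad \min_ik_i=1,\quad \prod_{i=0}^mk_i^{\theta_i}\le A\Big\}.
\end{equation}
Dropping either the last constraint or the constraints $k_i\le K_i$ gives
\begin{equation}\label{eq:Phi2}
\Phi(\alpha)\le\min\Big\{\max_j\prod_{i\ne j}K_i^{(\alpha_i)_+},\ A^{\max_i(\alpha_i)_+/\theta_i}\Big\}.
\end{equation}
Multiplying $A$ and $\vec K$ by a constant changes $\Phi(\alpha)$ only by a bounded factor, as one sees by replacing $k_i$ with $\max\{1,k_i/C\}$.

\begin{Theorem}\label{thm:1}
Let $\vec q\in(1,\infty)^m$, $1/q=\sum_{i=1}^m1/q_i$ and $\eta=(1/q,1/q_1',\dots,1/q_m')$. Let $\varphi:[1,\infty)\to(0,\infty)$ be nondecreasing. Suppose that the measurable functions $F,f_1,\dots,f_m$ satisfy
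\begin{equation}\label{eq:hyp}
\|F\|_{L^q(v_{\vec u})}\le\varphi\big([\vec u]_{A_{\vec q}}^{1/q}\big)\prod_{i=1}^m\|f_i\|_{L^{q_i}(u_i)}
\end{equation}
whenever $\vec u\in A_{\vec q}$ and $f_i\in L^{q_i}(u_i)$ for all $i$. Then for every $\vec P\in(1,\infty)^m$ and every $\vec w\in W(A,\vec K)$ with $f_i\in L^{p_i}(w_i)$,
\begin{equation}\label{eq:main1}
\|F\|_{L^p(v_{\vec w})}\le CA\,\Phi(\eta-\theta)\,\frac{\varphi(C\Phi(\eta))}{\Phi(\eta)}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)},
\end{equation}
where $C$ depends only on $m,n,\vec P,\vec q$.
\end{Theorem}

One takes $F=T(\vec f)$, or $F=\lambda\chi_{\{|T(\vec f)|>\lambda\}}$ for the weak type. The operator need not even be sublinear. If $\varphi(t)=t^\beta$ with $\beta\ge1$, then (\ref{eq:Phi2}) shows that the $A_{\vec P}$ constant is needed only to the power $1/p$, however large $\beta$ is. If $K_i\ge A^{1/\theta_i}$ for all $i$, the constant in (\ref{eq:main1}) is $C\varphi(CA^{\max_i\eta_i/\theta_i})$, which is Nieraeth's sharp extrapolation bound \cite{N}.

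When $p_i=q_i=m+1$ and $\varphi(t)=Ct^{q}$, the constant is $CA\Phi(\frac1{m+1},\dots,\frac1{m+1})$. Thus at this exponent \emph{every} operator satisfying (\ref{eq:LMS}) satisfies (\ref{eq:LS}). This seems to be new even for $m=1$. There it says that any operator with a linear $A_2$ bound obeys the estimate $C[w]_{A_2}^{1/2}([w]_{A_\infty}+[w^{-1}]_{A_\infty})^{1/2}$ of \cite{HP}.

For Calder\'on-Zygmund operators, the same tools give the optimal form of (\ref{eq:LS}) at all exponents. Write $\mathbf 1=(1,\dots,1)$.

\begin{Theorem}\label{thm:2}
Let $T$ be a multilinear Calder\'on-Zygmund operator, $\vec P\in(1,\infty)^m$ and $\vec w\in W(A,\vec K)$. Then
\begin{equation}\label{eq:main2}
\|T\|_{\vec w}\le C_{m,n,\vec P,T}\,A\,\Phi(\mathbf 1-\theta).
\end{equation}
Conversely, there is $C=C_{m,n,\vec P}$ such that for all $A,K_0,\dots,K_m\ge1$ some $\vec u\in W(CA,C\vec K)$ satisfies
\[
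\|\mathcal R_1\|_{\vec u}\ge C^{-1}A\,\Phi(\mathbf 1-\theta).
\]
If $A=[\vec w]_{A_{\vec P}}^{1/p}$ and $K_i=[\sigma_i]_{A_\infty}$ for some $\vec w\in A_{\vec P}$, then the weights $\tau_i$ associated with $\vec u$ can also be required to satisfy $[\tau_i]_{A_\infty}\le CK_i$.
\end{Theorem}

So (\ref{eq:main2}) is attained for every possible size of the $m+2$ constants, with either definition of the $A_\infty$ constant. By (\ref{eq:Phi2}) it contains (\ref{eq:LS}) and (\ref{eq:LMS}), and it can be smaller than both by a power. For example, let $\vec P=(2,4)$, and suppose that $[\vec w]_{A_{\vec P}}$ and the three $A_\infty$ constants are at most $K$. Both earlier estimates give $K^{3/2}$, while (\ref{eq:main2}) gives $K^{4/3}$.

Our last result shows what cannot be done without a kernel.

\begin{Theorem}\label{thm:3}
Let $\vec P\in(1,\infty)^m$.
\begin{enumerate}
\item[(i)] Let $\beta\ge1$, $A\ge1$ and $K_0=\cdots=K_m\ge1$. There are an $m$-linear operator $T$ with $\|T\|_{\vec w}\le C[\vec w]_{A_{\vec P}}^{\beta/p}$ for all $\vec w\in A_{\vec P}$, and $\vec u\in W(CA,C\vec K)$, such that $\|T\|_{\vec u}\ge C^{-1}A\Phi(\theta)^{\beta-1}$. Here $C=C_{m,n,\vec P,\beta}$.
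\item[(ii)] If $\vec P\ne(m+1,\dots,m+1)$, some $m$-linear operator satisfies (\ref{eq:LMS}) for all $\vec w\in A_{\vec P}$ but does not satisfy (\ref{eq:LS}) with any constant.
\end{enumerate}
\end{Theorem}

Hence Theorem~\ref{thm:1} is optimal when $\vec P=\vec q$, $\varphi(t)=t^\beta$ with $\beta\ge1$, and the $K_i$ are equal. By Theorem~\ref{thm:2}, it is also optimal for all $\vec K$ when $p_i=q_i=m+1$ and $\varphi(t)=t^q$. We do not claim that it is optimal in the remaining cases.

After the preliminaries, one section is devoted to each theorem.

\section{Preliminaries}

Implicit constants may depend on $m$, $n$, the exponents and the Calder\'on-Zygmund operator, but never on the weights, $A$, $\vec K$ or $\varphi$. Products and sums over $i$ run from $0$ to $m$ unless indicated otherwise.

A dyadic grid $\D$ is a union of generations $\D_k$, $k\in\bbZ$. Each generation tiles $\bbR^n$ by the translates of a half-open cube of side $\ell_k$ by $\ell_k\bbZ^n$, and each cube of $\D_{k+1}$ is a union of $2^n$ cubes of $\D_k$. We write $Q^{(j)}$ for the $j$th ancestor of $Q$. Two cubes of one generation are \emph{neighbors} if their closures meet. Parents of neighbors are neighbors. A function $X:\D\to(0,\infty)$ is \emph{regular} if $X(Q)\lesssim X(Q')$ for all neighbors $Q,Q'$. Products, fixed real powers, maxima and minima of regular functions are regular.

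For $X\ge0$ on $\D$ and $R\in\D$, put
\[
M_RX(x)=\sup_{Q\in\D:\,x\in Q\subset R}X(Q),\qquad M_\D X(x)=\sup_{Q\in\D:\,x\in Q}X(Q).
\]
A family $\mathcal S\subset\D$ is \emph{sparse} if there are disjoint sets $E(Q)\subset Q$, $Q\in\mathcal S$, with $|E(Q)|\gtrsim|Q|$. In that case
\begin{equation}\label{eq:sparse}
\sum_{Q\in\mathcal S,\,Q\subset R}X(Q)|Q|\lesssim\int_RM_RX,\qquad \sum_{Q\in\mathcal S}X(Q)|Q|\lesssim\int M_\D X.
\end{equation}
We quote two results. Neither is needed for Theorem~\ref{thm:1}.

\begin{Proposition}[\cite{CR,LN}]\label{prop:dom}
Let $T$ be a multilinear Calder\'on-Zygmund operator and let $f_1,\dots,f_m$ be bounded with compact support. Then $|T(\vec f)|$ is bounded almost everywhere by a constant times a sum of at most $C_n$ functions
\[
\mathcal A_{\mathcal S}(\vec f)=\sum_{Q\in\mathcal S}\Big(\prod_{i=1}^m\av{|f_i|}_Q\Big)\chi_Q,
\]
each $\mathcal S$ being a sparse family in some dyadic grid.
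\end{Proposition}

\begin{Proposition}[\cite{HP}]\label{prop:RH}
If $\sigma\in A_\infty$ and $1\le r\le1+c_n/[\sigma]_{A_\infty}$, then $\av{\sigma^r}_Q^{1/r}\le2\av\sigma_Q$ for every cube $Q$.
\end{Proposition}

Both upper bounds rest on a recursion which changes a value only when forced to. For $t_-\le t_+$, let $\Pi(t;t_-,t_+)=\max\{t_-,\min\{t,t_+\}\}$. Then
\begin{equation}\label{eq:Pi}
\Pi\le t\ \text{ unless }\ \Pi=t_-,\qquad\qquad \Pi\ge t\ \text{ unless }\ \Pi=t_+.
\end{equation}
Moreover, if each of the three arguments changes by at most $C$, then so does $\Pi$. Iterating $\Pi$ gives the classical play operator of hysteresis theory \cite{KP}.

Now fix $\vec w\in W(A,\vec K)$ and a grid $\D$. Let $N=mn/\min_i\theta_i$. For $g\ge0$ and $Q\in\D$ we define an average with tails,
\[
\widetilde g(Q)=\sup_{j\ge0}2^{-Nj}\av g_{3Q^{(j)}}.
\]
Clearly $\av g_Q\le3^n\widetilde g(Q)$ and $\widetilde g(Q^{(j)})\le2^{Nj}\widetilde g(Q)$.

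\begin{Lemma}\label{lm:tilde}
Suppose that $0<\widetilde g<\infty$. Then $\widetilde g$ is regular, and on each $R\in\D$ we have $M_R\widetilde g\le\max\{\widetilde g(R),M(g\chi_{3R})\}$. Consequently, for $\lambda\ge1$ and $0<s<1$,
\begin{equation}\label{eq:weak}
|\{x\in R:M_R\widetilde g(x)>\lambda\widetilde g(R)\}|\lesssim\frac{|R|}\lambda,\qquad \av{(M_R\widetilde g)^s}_R\lesssim\widetilde g(R)^s.
\end{equation}
\end{Lemma}

\begin{proof}
For neighbors $Q,L$ we have $3L^{(j)}\subset3Q^{(j+1)}$, so $\widetilde g(L)\le2^{N+n}\widetilde g(Q)$. Let $x\in Q\subset R$. In the definition of $\widetilde g(Q)$, the terms with $Q^{(j)}\supset R$ are at most $\widetilde g(R)$, and the others are at most $M(g\chi_{3R})(x)$. The weak type $(1,1)$ of $M$ gives the first estimate in (\ref{eq:weak}), and integration in $\lambda$ gives the second.
\end{proof}

Define regular functions on $\D$ by
\[
a=\frac1A\prod_i\ts_i^{\theta_i},\qquad y_i=\max\Big\{\big(\widetilde{\sqrt{\sigma_i}}\big)^2,\ \frac{\ts_i}{K_i}\Big\},\qquad \kappa_i=\frac{\ts_i}{y_i}.
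\]
The next lemma shows that they are finite, and explains the definition of $\Phi$.

\begin{Lemma}\label{lm:kappa}
We have $a\le1$ and $1\le\kappa_i\le K_i$. For every $I\subsetneq\{0,\dots,m\}$, $\alpha\in\bbR^{m+1}$ and $R\in\D$,
\begin{gather}
\prod_{i\in I}\kappa_i(R)^{\alpha_i}\le\Phi(\alpha),\label{eq:kappa}\\
\av{M_Ry_i}_R\lesssim\ts_i(R).\label{eq:car}
\end{gather}
\end{Lemma}

\begin{proof}
Given $j_0,\dots,j_m\ge0$ with maximum $j$, we have
\[
\prod_i\big(2^{-Nj_i}\av{\sigma_i}_{3Q^{(j_i)}}\big)^{\theta_i}\le2^{-Nj\min_i\theta_i}\,2^{mnj}\prod_i\av{\sigma_i}_{3Q^{(j)}}^{\theta_i}\le A.
\]
Hence $a\le1$. The Cauchy-Schwarz inequality gives $y_i\le\ts_i$, so $1\le\kappa_i\le K_i$. By H\"older's inequality with exponents $m/\theta_i$,
\[
\prod_i\av{\sqrt{\sigma_i}}_{3R}^{\theta_i/m}\ge\Big\langle\prod_i\sigma_i^{\theta_i/(2m)}\Big\rangle_{3R}=1.
\]
Thus $\prod_iy_i^{\theta_i}\ge1$ and $\prod_i\kappa_i^{\theta_i}\le A$. So the choice $k_i=\kappa_i(R)$ for $i\in I$ and $k_i=1$ otherwise is admissible in (\ref{eq:Phi}), which proves (\ref{eq:kappa}).

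By Lemma~\ref{lm:tilde}, on $R$ we have
\[
M_Ry_i\le y_i(R)+M(\sqrt{\sigma_i}\chi_{3R})^2+K_i^{-1}M(\sigma_i\chi_{3R}).
\]
The $L^2$ bound for $M$ and the inequality $[\sigma_i]^*_{A_\infty}\le K_i$ show that the last two terms have integral $\lesssim\sigma_i(6R)$ over $R$. Since $6R\subset3R^{(2)}$, (\ref{eq:car}) follows.
\end{proof}

We also need a Carleson embedding for these averages.

\begin{Lemma}\label{lm:emb}
Let $0<s<1<r<\infty$ and let $g\in L^r(\sigma_i)$ be positive. Put $\mathbb E_ig=\widetilde{g\sigma_i}/\ts_i$. Then, for all $R\in\D$,
\begin{gather}
\int M_\D\big(y_i(\mathbb E_ig)^r\big)\lesssim\int g^r\sigma_i,\label{eq:emb1}\\
\big\langle M_R\big(y_i(\mathbb E_ig)^s\big)\big\rangle_R\lesssim\ts_i(R)\,\mathbb E_ig(R)^s.\label{eq:emb2}
\end{gather}
In particular, $\mathbb E_ig$ is finite and regular.
\end{Lemma}

\begin{proof}
We drop the index $i$. For $\mathcal F\subset\D$ put $\nu(\mathcal F)=\int\sup_{Q\in\mathcal F}y(Q)\chi_Q$. We claim that, for any $g\ge0$,
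\begin{align}
\nu(\{Q:\mathbb Eg(Q)>\lambda\})&\lesssim\frac1\lambda\int g\sigma &&(\lambda>0),\label{eq:w1}\\
\nu(\{Q\subset R:\mathbb Eg(Q)>\lambda\})&\lesssim\frac1\lambda\int_{3R}g\sigma &&(\lambda>\mathbb Eg(R)).\label{eq:w2}
\end{align}
By monotone convergence it suffices to treat finitely many cubes $Q$. Each has an ancestor $L=Q^{(j)}$ with
\[
\av{g\sigma}_{3L}>\lambda2^{Nj}\ts(Q)\ge\lambda\ts(L).
\]
In the situation of (\ref{eq:w2}) we have $L\subset R$. Otherwise $R=Q^{(j')}$ with $j'<j$, and
\[
2^{-Nj}\av{g\sigma}_{3L}\le2^{-Nj'}\widetilde{g\sigma}(R)\le\lambda2^{-Nj'}\ts(R)\le\lambda\ts(Q),
\]
a contradiction. By Vitali's argument we select cubes $L_k$ among the $L$ such that the $3L_k$ are disjoint and each $L$ lies in $7L_k$ for some $L_k$ at least as large as $L$. The cube $7L_k$ is tiled by $7^n$ cubes of the generation of $L_k$. Applying (\ref{eq:car}) to them and using the regularity of $\ts$, we bound the left-hand sides by
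\[
C\sum_k\ts(L_k)|L_k|\le\frac C\lambda\sum_k\int_{3L_k}g\sigma.
\]
This proves the claim.

Since $\mathbb Eg\le\mathbb E(g\chi_{\{g>\lambda/2\}})+\lambda/2$, (\ref{eq:w1}) shows that the left-hand side of (\ref{eq:emb1}) is at most
\[
\int_0^\infty r\lambda^{r-1}\nu(\{\mathbb Eg>\lambda\})\,d\lambda\lesssim\int_0^\infty\lambda^{r-2}\int_{\{g>\lambda/2\}}g\sigma\,dx\,d\lambda\lesssim\int g^r\sigma.
\]
For (\ref{eq:emb2}), split the corresponding integral at $\lambda=\mathbb Eg(R)$. By (\ref{eq:car}) and (\ref{eq:w2}),
\[
\int_RM_R\big(y(\mathbb Eg)^s\big)\lesssim\mathbb Eg(R)^s\,\ts(R)|R|+\mathbb Eg(R)^{s-1}\int_{3R}g\sigma\lesssim\mathbb Eg(R)^s\,\ts(R)|R|.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

We shall construct $\vec u\in A_{\vec q}$ with $[\vec u]_{A_{\vec q}}^{1/q}\lesssim\Phi(\eta)$ and apply (\ref{eq:hyp}) to it. Recall that $\eta_i>0$ and $\sum_i\eta_i=m$.

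\subsection{Insertion of a multiple weight}

The first lemma keeps a product constant while letting each factor grow only when a lower barrier forces it to. Regularity of the factors is what will let us pass from dyadic cubes to all cubes.

\begin{Lemma}\label{lm:select}
Let $D>0$ and let $Y_0,\dots,Y_m$ be regular with $\prod_iY_i^{\eta_i}\le D$. Then there are regular functions $b_i\ge Y_i$ such that
\begin{equation}\label{eq:lazy}
\prod_ib_i(Q)^{\eta_i}=D,\qquad b_i(Q)\le\max\{b_i(Q^{(1)}),Y_i(Q)\}\qquad(Q\in\D).
\end{equation}
\end{Lemma}

\begin{proof}
We first work on $\bigcup_{k\le J}\D_k$, and impose no condition involving $Q^{(1)}$ when $Q\in\D_J$. Put $l_i=\eta_i\log Y_i$ and $\Lambda_i=l_i+\cdots+l_m$. Starting from $S_0=\log D$, we construct $S_1,\dots,S_m$ such that $e^{S_i}$ is regular and
\begin{equation}\label{eq:S}
\Lambda_i(Q)\le S_i(Q)\le\max\{S_i(Q^{(1)}),\Lambda_i(Q)\}.
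\end{equation}
These properties hold for $S_0$. Given $S_i$ with $i<m$, let $\xi_i=l_i$ on $\D_J$, and define recursively on smaller cubes
\[
\xi_i(Q)=\Pi\big(\xi_i(Q^{(1)});\ l_i(Q),\ S_i(Q)-\Lambda_{i+1}(Q)\big).
\]
Then $l_i(Q)\le\xi_i(Q)\le\max\{\xi_i(Q^{(1)}),l_i(Q)\}$. Choose $C$ so that $l_i$ and $S_i-\Lambda_{i+1}$ each vary by at most $C$ between neighbors. By induction on the generation, $\xi_i$ varies by at most the same $C$ between neighbors. So $e^{\xi_i}$ is regular, uniformly in $J$.

Set $S_{i+1}=S_i-\xi_i$. Then $e^{S_{i+1}}$ is regular and $S_{i+1}\ge\Lambda_{i+1}$. Suppose that $S_{i+1}(Q)>\Lambda_{i+1}(Q)$. Then $\xi_i(Q)\ge\xi_i(Q^{(1)})$ by (\ref{eq:Pi}). Also $S_i(Q)>\Lambda_i(Q)$, so that $S_i(Q)\le S_i(Q^{(1)})$ by (\ref{eq:S}). Hence $S_{i+1}(Q)\le S_{i+1}(Q^{(1)})$, and (\ref{eq:S}) holds for $i+1$.

Finally put $\xi_m=S_m$. Then $\sum_i\xi_i=\log D$, and $b_i=e^{\xi_i/\eta_i}$ has the required properties on $\bigcup_{k\le J}\D_k$. The bounds $l_i\le\xi_i\le l_i+\log D-\Lambda_0$ do not depend on $J$, and $\D$ is countable. We may therefore pass to a pointwise limit along a sequence $J\to\infty$.
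\end{proof}

The next lemma is a quantitative multilinear relative of Neugebauer's insertion theorem \cite{Neu}.

\begin{Lemma}\label{lm:insert}
Let $B,D>0$, let $\tau_0,\dots,\tau_m$ be weights, and let $Y_i\le X_i$ be regular functions such that
\begin{enumerate}
\item[(a)] $\av{\tau_i}_R+\av{M_RY_i}_R\lesssim X_i(R)$ for all $i$ and all $R\in\D$;
\item[(b)] $\prod_iX_i^{\eta_i}\le DB$, and $\prod_{i\ne j}(X_i/Y_i)^{\eta_i}\le B$ for every $j$;
\item[(c)] $\prod_i\tau_i^{\eta_i}\le D$ almost everywhere.
\end{enumerate}
Then there are weights $\rho_i\ge\tau_i$ such that
\begin{equation}\label{eq:rho}
\prod_i\rho_i^{\eta_i}=D,\qquad \prod_i\av{\rho_i}_Q^{\eta_i}\lesssim DB\quad\text{for all cubes }Q\subset\bbR^n.
\end{equation}
\end{Lemma}

\begin{proof}
Multiply every $Y_i$ by the regular function $\min\{1,(D/\prod_lY_l^{\eta_l})^{1/m}\}$. At a cube where this factor is less than $1$, the new functions satisfy $\prod_iY_i^{\eta_i}=D$, so $\prod_i(X_i/Y_i)^{\eta_i}\le B$. Since $X_j/Y_j\ge1$, all hypotheses persist. We may thus assume that $\prod_iY_i^{\eta_i}\le D$, and take $b_i$ from Lemma~\ref{lm:select}.

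The regular functions $Z_i=\max\{X_i,b_i\}$ satisfy
\begin{equation}\label{eq:Z}
\prod_iZ_i^{\eta_i}\le DB.
\end{equation}
Indeed, at a cube where $Z_i=X_i$ for all $i$, this is (b). At any other cube, $Z_j=b_j$ for some $j$, while $Z_i\le b_iX_i/Y_i$ for $i\ne j$. So (\ref{eq:Z}) follows from (\ref{eq:lazy}) and (b).

Let $b_i^*(x)$ be the upper limit of $b_i(Q)$ as $Q\in\D$ shrinks to $x$, and put $U_i=\max\{\tau_i,b_i^*\}$. Iterating (\ref{eq:lazy}) gives $b_i^*\le\max\{b_i(R),M_RY_i\}$ on $R\in\D$. Hence $\av{U_i}_R\lesssim Z_i(R)$ by (a). In particular the $b_i^*$ are finite almost everywhere, and so $\prod_iU_i^{\eta_i}\ge D$ almost everywhere.

An arbitrary cube $Q$ is covered by $2^n$ pairwise neighboring cubes of $\D$ of comparable size. If $R$ is one of them, regularity gives $\av{U_i}_Q\lesssim Z_i(R)$ for all $i$. Thus $\prod_i\av{U_i}_Q^{\eta_i}\lesssim DB$. By (c), there is a measurable $s:\bbR^n\to[0,1]$ such that the weights $\rho_i=\tau_i^{1-s}U_i^s$ satisfy $\prod_i\rho_i^{\eta_i}=D$. As $\tau_i\le\rho_i\le U_i$, the lemma follows.
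\end{proof}

\subsection{Change of exponents}

From now on let
\[
\delta=\eta-\theta,\qquad B=\Phi(\eta),\qquad D=A\Phi(\delta)/\Phi(\eta).
\]
Then $\sum_i\delta_i=0$. Also $D\ge1$, since $\Phi(\eta)\le\Phi(\theta)\Phi(\delta)\le A\Phi(\delta)$. The form of the substitution in the next lemma is the usual one in extrapolation (cf.\ \cite{N}), but no Rubio de Francia iteration is needed.

\begin{Lemma}\label{lm:change}
Let $H\in L^1(\bbR^n)$ be positive. There are functions $H_i\ge H$ with $\|H_i\|_1\lesssim\|H\|_1$, and weights $\rho_i$ satisfying (\ref{eq:rho}), such that $\rho_i^{\eta_i}\ge\sigma_i^{\theta_i}H_i^{\delta_i}$ for $0\le i\le m$.
\end{Lemma}

\begin{proof}
If $\delta=0$, take $H_i=H$ and apply Lemma~\ref{lm:insert} with $\tau_i=\sigma_i$, $X_i=\ts_i$ and $Y_i=y_i$. Its hypotheses hold by Lemma~\ref{lm:kappa}.

Otherwise the sets $I_+=\{i:\delta_i>0\}$ and $I_-=\{i:\delta_i<0\}$ are both nonempty. Put $\Delta=\sum_{i\in I_+}\delta_i$. Since $\delta_i<\eta_i$, we can fix $r>1$ with $r\delta_i<\eta_i$ for all $i$. Define
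\begin{gather*}
g_i=(H/\sigma_i)^{1/r},\qquad \Gamma_i=(\mathbb E_ig_i)^r\qquad(i\in I_+),\qquad\qquad \mu=\max_{i\in I_+}y_i\Gamma_i,\\
\Gamma_l(Q)=\sup_{L\in\D,\,L\supset Q}\frac{a(L)^{1/\Delta}\mu(L)}{\ts_l(L)}\qquad(l\in I_-),
\end{gather*}
and $\Gamma_i=1$ if $\delta_i=0$. By (\ref{eq:emb1}), $\int M_\D\mu\lesssim\|H\|_1$. We claim that
\begin{equation}\label{eq:Gl}
\int(M_\D\Gamma_l)\,\sigma_l\lesssim\|H\|_1\qquad(l\in I_-).
\end{equation}

Fix an integer $t\ge0$ and a finite family $\mathcal F$ of cubes with $2^{-t-1}<a(Q)\le2^{-t}$. Let $\mathcal G$ be the list of functions $\sigma_i,\sqrt{\sigma_i}$ $(0\le i\le m)$ and $g_i\sigma_i$ $(i\in I_+)$. We choose principal cubes as follows. The maximal cubes of $\mathcal F$ are principal. If $R$ is principal, so are the maximal $Q\in\mathcal F$ with $Q\subset R$ and $\widetilde g(Q)>C_0\widetilde g(R)$ for some $g\in\mathcal G$. By (\ref{eq:weak}), for a large constant $C_0$ these cubes cover at most half of $R$. So the family $\mathcal P$ of principal cubes is sparse.

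Let $R$ be the smallest principal cube containing $Q\in\mathcal F$. Then $\widetilde g(Q)\le C_0\widetilde g(R)$ for all $g\in\mathcal G$. Since $a(Q)\ge a(R)/2$, this forces $\ts_i(Q)\approx\ts_i(R)$ for every $i$. Hence $\mu(Q)/\ts_l(Q)\lesssim\mu(R)/\ts_l(R)$, and by (\ref{eq:sparse}),
\[
\int\Big(\max_{Q\in\mathcal F}\frac{\mu(Q)}{\ts_l(Q)}\chi_Q\Big)\sigma_l\lesssim\sum_{R\in\mathcal P}\frac{\mu(R)}{\ts_l(R)}\sigma_l(R)\lesssim\sum_{R\in\mathcal P}\mu(R)|R|\lesssim\|H\|_1.
\]
Letting $\mathcal F$ increase, multiplying by $2^{-t/\Delta}$ and summing over $t$, we get (\ref{eq:Gl}).

In particular $\Gamma_l$ is finite. It is regular because ancestors of neighbors are neighbors. Put $H_l=H+(M_\D\Gamma_l)\sigma_l$ for $l\in I_-$, and $H_i=H$ for all other $i$. Set
\[
\tau_i=\sigma_i(H_i/\sigma_i)^{\delta_i/\eta_i},\qquad X_i=\ts_i\,\Gamma_i^{\delta_i/\eta_i},\qquad Y_i=y_i\,\Gamma_i^{\delta_i/\eta_i}.
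\]
Then $\tau_i^{\eta_i}=\sigma_i^{\theta_i}H_i^{\delta_i}$, and it remains to check the hypotheses of Lemma~\ref{lm:insert}.

(a) Let $i\in I_+$ and $s=r\delta_i/\eta_i\in(0,1)$. Then $\tau_i=g_i^s\sigma_i$, so
\[
\av{\tau_i}_R\le\av{\sigma_i}_R^{1-s}\av{g_i\sigma_i}_R^s\lesssim X_i(R).
\]
The bound for $M_RY_i$ is (\ref{eq:emb2}). For $l\in I_-$, we have $H_l/\sigma_l\ge\Gamma_l(R)$ on $R$, and $\Gamma_l(Q)\ge\Gamma_l(R)$ for $Q\subset R$. As $\delta_l<0$, (a) follows from $\av{\sigma_l}_R\lesssim\ts_l(R)$ and (\ref{eq:car}). These two bounds also settle the case $\delta_i=0$.

(b) We have $\ts_i\Gamma_i\le\kappa_i\mu$ for $i\in I_+$, and $\ts_l\Gamma_l\ge a^{1/\Delta}\mu$ for $l\in I_-$. By (\ref{eq:kappa}),
\[
\prod_iX_i^{\eta_i}=Aa\prod_i(\ts_i\Gamma_i)^{\delta_i}\le Aa\cdot\mu^\Delta\prod_{i\in I_+}\kappa_i^{\delta_i}\cdot a^{-1}\mu^{-\Delta}\le A\Phi(\delta)=DB.
\]
The second condition also follows from (\ref{eq:kappa}), because $X_i/Y_i=\kappa_i$.

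(c) We have $\prod_i\tau_i^{\eta_i}=\prod_iH_i^{\delta_i}\le\prod_iH^{\delta_i}=1\le D$.
\end{proof}

\subsection{End of the proof}

Replacing $F$ with $\min\{|F|,t\}\chi_{\{|x|<t\}}$ and letting $t\to\infty$ at the end, we may assume that $F\in L^p(v_{\vec w})$. Put $G_0=|F|\sigma_0^{\theta_0}$ and $G_i=|f_i|\sigma_i^{-\theta_i}$ for $1\le i\le m$. Then $\|G_0\|_p=\|F\|_{L^p(v_{\vec w})}$ and $\|G_i\|_{p_i}=\|f_i\|_{L^{p_i}(w_i)}$. Apply Lemma~\ref{lm:change} to
\[
H=e^{-|x|}+\Big(\frac{G_0}{\|G_0\|_p}\Big)^p+\sum_{i=1}^m\Big(\frac{G_i}{\|G_i\|_{p_i}}\Big)^{p_i},
\]
where a term with $G_i=0$ is omitted. Since $\delta_0=1/q-1/p$ and $\delta_i=1/p_i-1/q_i$, we have
\begin{equation}\label{eq:holder}
\|G_0\|_p\lesssim\|G_0H_0^{\delta_0}\|_q,\qquad \|G_iH_i^{-\delta_i}\|_{q_i}\lesssim\|G_i\|_{p_i}\quad(1\le i\le m).
\end{equation}
For an index with $\delta_i\ge0$, this follows by bounding $H_i$ from below by the corresponding term of $H$. For an index with $\delta_i<0$, it follows from H\"older's inequality and $\|H_i\|_1\lesssim1$.

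Let $u_i=\rho_i^{1-q_i}$ for $1\le i\le m$. By (\ref{eq:rho}),
\[
u_i^{1/q_i}=\rho_i^{-\eta_i},\qquad v_{\vec u}^{1/q}=\rho_0^{\eta_0}/D,\qquad [\vec u]_{A_{\vec q}}^{1/q}\le CB.
\]
Since $\rho_i^{\eta_i}\ge\sigma_i^{\theta_i}H_i^{\delta_i}$, (\ref{eq:holder}) gives
\[
\|F\|_{L^p(v_{\vec w})}\lesssim D\|F\|_{L^q(v_{\vec u})},\qquad \|f_i\|_{L^{q_i}(u_i)}\lesssim\|f_i\|_{L^{p_i}(w_i)}.
\]
Now (\ref{eq:hyp}) yields $\|F\|_{L^p(v_{\vec w})}\lesssim D\varphi(CB)\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}$, which is (\ref{eq:main1}).\qed

\section{Proof of Theorem~\ref{thm:2}}

Write $\Phi=\Phi(\mathbf 1-\theta)$. By Proposition~\ref{prop:dom}, density and monotone convergence, (\ref{eq:main2}) reduces to
\begin{equation}\label{eq:goal}
\|\mathcal A_{\mathcal S}(g_1\sigma_1,\dots,g_m\sigma_m)\|_{L^p(\sigma_0)}\lesssim A\Phi\prod_{i=1}^m\|g_i\|_{L^{p_i}(\sigma_i)}
\end{equation}
for $g_i\ge0$ and a finite sparse family $\mathcal S\subset\D$. Put $\lambda_i(Q)=\av{g_i\sigma_i}_Q/\ts_i(Q)$.

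We use the following form of the dyadic Carleson embedding. Suppose that $\mathcal F\subset\mathcal S$ and that $c:\mathcal F\to[0,\infty)$ satisfies
\begin{equation}\label{eq:C1}
\sum_{Q\in\mathcal F,\,Q\subset R}c(Q)|Q|\lesssim\ts_i(R)|R|\qquad(R\in\mathcal F).
\end{equation}
Then
\begin{equation}\label{eq:C2}
\sum_{Q\in\mathcal F}c(Q)\lambda_i(Q)^{p_i}|Q|\lesssim\int g_i^{p_i}\sigma_i.
\end{equation}
Indeed, $\lambda_i\le3^n\|g_i\|_\infty$, and summing (\ref{eq:C1}) over the maximal cubes of $\{Q\in\mathcal F:\lambda_i(Q)>\lambda\}$ gives the weak type $(1,1)$. Interpolation gives (\ref{eq:C2}). By (\ref{eq:sparse}) and (\ref{eq:car}), $c=y_i$ satisfies (\ref{eq:C1}).

\subsection{The case $p\le1$}

By Lemma~\ref{lm:kappa},
\[
\ts_0\prod_{i=1}^m\ts_i^{\,p}=(Aa)^p\prod_{i=1}^m(\kappa_iy_i)^{p/p_i}\le(A\Phi)^p\prod_{i=1}^my_i^{p/p_i}.
\]
So the $p$th power of the left-hand side of (\ref{eq:goal}) is at most
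\[
\sum_{Q\in\mathcal S}\sigma_0(Q)\prod_{i=1}^m\big(\ts_i(Q)\lambda_i(Q)\big)^p\lesssim(A\Phi)^p\sum_{Q\in\mathcal S}\prod_{i=1}^m\big(y_i(Q)\lambda_i(Q)^{p_i}|Q|\big)^{p/p_i}.
\]
H\"older's inequality and (\ref{eq:C2}) give (\ref{eq:goal}).

\subsection{The case $p>1$}

Put $p_0=p'$, so that $1/p_i=1-\theta_i$ for all $i$ and $\sum_i1/p_i=1$. We dualize (\ref{eq:goal}) against $0\le g_0\in L^{p_0}(\sigma_0)$, and define $\lambda_0$ as above. As in \cite{LS}, we sort the cubes by the size of the $A_{\vec P}$ product. It suffices to prove that, for each integer $t\ge0$ and $\mathcal F=\{Q\in\mathcal S:2^{-t-1}<a(Q)\le2^{-t}\}$,
\begin{equation}\label{eq:form}
\sum_{Q\in\mathcal F}|Q|\prod_i\av{g_i\sigma_i}_Q\lesssim2^{-t}A\Phi\prod_i\|g_i\|_{L^{p_i}(\sigma_i)}.
\end{equation}

Fix $\varepsilon>0$ so small that $\gamma_i:=\varepsilon\theta_ip_i<1$ for all $i$. Let $z_i=1$ on the maximal cubes of $\mathcal F$. For any other $Q\in\mathcal F$, let $Q^*$ be the smallest cube of $\mathcal F$ strictly containing $Q$, and set
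\[
z_i(Q)=\Pi\bigg(z_i(Q^*)\Big(\frac{\ts_i(Q^*)}{\ts_i(Q)}\Big)^{\gamma_i};\ \frac1{\kappa_i(Q)},\ 1\bigg).
\]
Write $\zeta_i=z_i\ts_i^{\gamma_i}$. By (\ref{eq:Pi}),
\begin{align}
\zeta_i(Q)&\le\zeta_i(Q^*)\quad\text{unless } z_i(Q)\ts_i(Q)=y_i(Q),\label{eq:z1}\\
\zeta_i(Q)&\ge\zeta_i(Q^*)\quad\text{unless } z_i(Q)=1.\label{eq:z2}
\end{align}

First, we show that $c=z_i\ts_i$ satisfies (\ref{eq:C1}). Fix $R\in\mathcal F$. Let $\mathcal L$ consist of $R$ and all $L\in\mathcal F$ with $L\subset R$ and $z_i(L)\ts_i(L)=y_i(L)$. If $Q\in\mathcal F$, $Q\subset R$, and $L$ is the smallest cube of $\mathcal L$ containing $Q$, then $\zeta_i(Q)\le\zeta_i(L)$ by (\ref{eq:z1}). Using (\ref{eq:sparse}) and (\ref{eq:weak}), we get
\begin{align*}
\sum_{Q\in\mathcal F,\,Q\subset R}z_i(Q)\ts_i(Q)|Q|
&\le\sum_{L\in\mathcal L}\zeta_i(L)\sum_{Q\in\mathcal F,\,Q\subset L}\ts_i(Q)^{1-\gamma_i}|Q|
\lesssim\sum_{L\in\mathcal L}z_i(L)\ts_i(L)|L|\\
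&\le\ts_i(R)|R|+\sum_{L\in\mathcal F,\,L\subset R}y_i(L)|L|\lesssim\ts_i(R)|R|.
\end{align*}

Next, we bound $\prod_iz_i^{-1/p_i}$. Given $Q\in\mathcal F$, let $L\supset Q$ be the smallest cube of $\mathcal F$ with $z_j(L)=1$ for some $j$. By (\ref{eq:z2}), $\zeta_i(Q)\ge\zeta_i(L)$ for all $i$. Since $\prod_i\zeta_i^{1/p_i}=(Aa)^\varepsilon\prod_iz_i^{1/p_i}$ and $a(Q)\le2a(L)$, (\ref{eq:kappa}) gives
\[
\prod_iz_i(Q)^{-1/p_i}\le2^\varepsilon\prod_iz_i(L)^{-1/p_i}\le2^\varepsilon\prod_{i\ne j}\kappa_i(L)^{1/p_i}\le2^\varepsilon\Phi.
\]

Therefore the left-hand side of (\ref{eq:form}) equals
\[
A\sum_{Q\in\mathcal F}a(Q)\prod_i\big(\ts_i(Q)\lambda_i(Q)^{p_i}|Q|\big)^{1/p_i}
\lesssim2^{-t}A\Phi\prod_i\Big(\sum_{Q\in\mathcal F}z_i(Q)\ts_i(Q)\lambda_i(Q)^{p_i}|Q|\Big)^{1/p_i}.
\]
Now (\ref{eq:C2}) gives (\ref{eq:form}), and (\ref{eq:main2}) is proved.

\subsection{Construction of the extremal weights}\label{sec:weights}

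We use power weights, as in \cite{LMS,LS}, but with independent exponents, and we multiply them by periodic factors.

Let $(k_i)$ be admissible in (\ref{eq:Phi}), with $k_j=1$, and put $A_0=A/\prod_ik_i^{\theta_i}\in[1,A]$. Let $d_i=n/k_i$ for $i\ne j$, and define $d_j$ by $\sum_i\theta_id_i=mn$. Then $n\le d_j\le mn/\theta_j$, so $d_i\approx1/k_i$ for all $i$. The weights $\pi_i=(1+|x|)^{d_i-n}$ satisfy $\prod_i\pi_i^{\theta_i}=1$.

For a cube $Q$, put $\omega=1+\sup_Q|x|$. Either $1+|x|\approx\omega$ on $Q$, or $|Q|\gtrsim\omega^n$. In both cases
\[
\av{\pi_i}_Q\lesssim k_i\,\omega^{d_i-n}.
\]
Hence $\prod_i\av{\pi_i}_Q^{\theta_i}\lesssim A/A_0$. Moreover, $\av{\pi_i}_Q\lesssim k_i\inf_Q\pi_i$ for $i\ne j$, and $\sup_Q\pi_j\lesssim\av{\pi_j}_Q$. So $[\pi_i]_{A_\infty}\lesssim k_i\le K_i$ for all $i$. Thus Proposition~\ref{prop:RH} applies to $\pi_i$ with $r_i=1+c/K_i$, for a small constant $0<c\le c_n$.

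\begin{Lemma}\label{lm:per}
There are $\bbZ^n$-periodic weights $\nu_i$, with means $\bar\nu_i$, such that $\prod_i\nu_i^{\theta_i}=1$ and, for all cubes $Q$,
\begin{equation}\label{eq:per}
\prod_i\av{\nu_i}_Q^{\theta_i}\lesssim A_0\lesssim\prod_i\bar\nu_i^{\theta_i},\qquad \av{\nu_i^{r_i}}_Q^{1/r_i}\lesssim\av{\nu_i}_{2Q}.
\end{equation}
If $A=[\vec w]_{A_{\vec P}}^{1/p}$ and $K_i=[\sigma_i]_{A_\infty}$ for some $\vec w$, this can be achieved with $Q$ in place of $2Q$.
\end{Lemma}

\begin{proof}
Let $E=\{x:x\cdot\mathbf e\in[0,\frac12)+\bbZ\}$. On $E$ put $\nu_0=A_0^{1/\theta_0}$ and $\nu_1=A_0^{-1/\theta_1}$. Let all remaining values of all $\nu_i$ be $1$. The first part of (\ref{eq:per}) is clear. If $Q$ meets $E$ or its complement, that set occupies a fixed proportion of $2Q$. So $\sup_Q\nu_i\lesssim\av{\nu_i}_{2Q}$, which gives the second part.

For the last assertion, consider $\psi(s)=\sup_Q\sum_i\theta_i\log\av{\sigma_i^s}_Q$. It is finite, convex and lower semicontinuous on $[0,1]$, hence continuous, with $\psi(0)=0$ and $\psi(1)=\log A$. Choose $s$ with $\psi(s)=\log A_0$, and a cube $Q_0$ with $\prod_i\av{\sigma_i^s}_{Q_0}^{\theta_i}\ge A_0/2$. After a translation and a dilation, $Q_0=[0,\frac12]^n$.

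For each $Q$ the function $h(t)=\log\av{\sigma_i^t}_Q$ is convex, so $h(r_it)/r_i-h(t)$ is nondecreasing on $[0,1]$. Proposition~\ref{prop:RH} therefore gives
\begin{equation}\label{eq:RHs}
\av{\sigma_i^{sr_i}}_Q^{1/r_i}\le2\av{\sigma_i^s}_Q.
\end{equation}
Let $\Psi:\bbR^n\to Q_0$ replace each coordinate by its distance to $\bbZ$, and set $\nu_i=\sigma_i^s\circ\Psi$. Then $\bar\nu_i=\av{\sigma_i^s}_{Q_0}$. On cubes of side at least $1$, the averages of $\nu_i$ and $\nu_i^{r_i}$ are comparable to their averages on $Q_0$, and the required bounds follow.

A cube $Q$ of side $\ell<1$ is mapped by $\Psi$ onto a box with sides in $[\ell/2,\ell]$, piecewise isometrically and at most $2^n$-to-one. So averages over $Q$ are comparable to averages over this box. The box lies in a cube of side $\ell$, which gives $\prod_i\av{\nu_i}_Q^{\theta_i}\lesssim A_0$. It is also a union of $2^n$ cubes of side $\ell/2$. Applying (\ref{eq:RHs}) to them gives $\av{\nu_i^{r_i}}_Q^{1/r_i}\lesssim\av{\nu_i}_Q$.
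\end{proof}

Let $\tau_i=\pi_i\nu_i$, and let $\vec u$ be the multiple weight with which the $\tau_i$ are associated. For a locally integrable $\bbZ^n$-periodic $\nu\ge0$ and $\alpha$ in a bounded set,
\begin{equation}\label{eq:prod}
\av{(1+|x|)^\alpha\nu}_Q\approx\av{(1+|x|)^\alpha}_Q\av\nu_Q.
\end{equation}
Indeed, the power is essentially constant on cubes of side at most $2$. A larger cube splits into cubes of side between $1$ and $2$, on each of which the average of $\nu$ is comparable to its mean.

From (\ref{eq:per}) and (\ref{eq:prod}) we get $[\vec u]_{A_{\vec P}}^{1/p}\lesssim A$. As $M$ has norm $\lesssim r_i'\approx K_i$ on $L^{r_i}$, we also get
\[
\av{M(\tau_i\chi_Q)}_Q\lesssim K_i\av{\tau_i^{r_i}}_Q^{1/r_i}\lesssim K_i\av{\pi_i}_Q\av{\nu_i}_{2Q}\lesssim K_i\av{\tau_i}_{2Q}.
\]
Hence $\vec u\in W(CA,C\vec K)$. In the second case of Lemma~\ref{lm:per}, the same computation with $Q$ in place of $2Q$ gives $[\tau_i]_{A_\infty}\lesssim K_i$.

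\subsection{Sharpness of the estimate}

Choose $(k_i)$ above so that $\prod_ik_i^{1-\theta_i}=\Phi$. If $p\le1$, then $1-\theta_0\le0$, and we may take $j=0$. By (\ref{eq:per}),
\begin{equation}\label{eq:target}
\prod_i\bar\nu_i^{\theta_i}k_i\gtrsim A_0\prod_ik_i=A\Phi.
\end{equation}

Let $V_0=\{x:x\cdot\mathbf e>|x|/2\}$ and $V_i=-V_0$ for $i\ge1$. On $V_0\times\cdots\times V_m$, the kernel of $\mathcal R_1$ is $\gtrsim(\max_i|x_i|)^{-mn}$. For integers $s\ge0$, put $V_{i,s}=V_i\cap\{2^sC_n\le|x|<2^{s+1}C_n\}$. If $C_n$ is large, periodicity gives $\tau_i(V_{i,s})\approx\bar\nu_i2^{sd_i}$. Take an integer $J\ge2\max_ik_i$, and define
\[
g_i=\sum_{s=0}^J2^{-sd_i/p_i}\chi_{V_{i,s}},\qquad\text{so that}\quad\|g_i\|_{L^{p_i}(\tau_i)}\approx(\bar\nu_iJ)^{1/p_i}.
\]
Here $i=0$ is included only when $p>1$. For $J/2\le s\le J$,
\begin{equation}\label{eq:mass}
\int_{V_{i,s}}g_i\tau_i\approx\bar\nu_i2^{sd_i\theta_i},\qquad \sum_{s'\le s}\int_{V_{i,s'}}g_i\tau_i\gtrsim\bar\nu_ik_i2^{sd_i\theta_i},
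\end{equation}
because the last $\lfloor k_i\rfloor$ terms of the sum are comparable. We test $\mathcal R_1$ on $f_i=g_i\tau_i$, for which $\|f_i\|_{L^{p_i}(u_i)}=\|g_i\|_{L^{p_i}(\tau_i)}$. If $f_i$ is unbounded, we truncate it and use monotone convergence.

Let $p>1$. In $\int\mathcal R_1(\vec f)g_0\tau_0$, consider the region where $x_j\in V_{j,s}$ and $x_i\in\bigcup_{s'\le s}V_{i,s'}$ for $i\ne j$. These regions are disjoint for different $s$, and the kernel is $\gtrsim2^{-smn}$ on the $s$th one. By (\ref{eq:mass}) and $\sum_id_i\theta_i=mn$,
\[
\int\mathcal R_1(\vec f)g_0\tau_0\gtrsim J\prod_i\bar\nu_ik_i.
\]
Dividing by $\prod_i\|g_i\|_{L^{p_i}(\tau_i)}\approx J\prod_i\bar\nu_i^{1/p_i}$ and using (\ref{eq:target}), we get $\|\mathcal R_1\|_{\vec u}\gtrsim A\Phi$.

Let $p\le1$. On $V_{0,s}$ with $J/2\le s\le J$, (\ref{eq:mass}) gives $\mathcal R_1(\vec f)\gtrsim2^{-sd_0/p}\prod_{i=1}^m\bar\nu_ik_i$. Hence
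\[
\|\mathcal R_1(\vec f)\|_{L^p(\tau_0)}\gtrsim(\bar\nu_0J)^{1/p}\prod_{i=1}^m\bar\nu_ik_i.
\]
Dividing by $\prod_{i=1}^m(\bar\nu_iJ)^{1/p_i}$ and using (\ref{eq:target}) finishes the proof of Theorem~\ref{thm:2}.\qed

\section{Proof of Theorem~\ref{thm:3}}

Both parts come from one family of operators of rank one. Let $\beta\ge1$, let $k\ge1$ be an integer, let $\emptyset\ne I\subsetneq\{0,\dots,m\}$, and write $\theta_I=\sum_{i\in I}\theta_i$. Put $Q_s=[-2^s,2^s]^n$, and let $B_i=Q_k$ for $i\in I$ and $B_i=Q_{2k}$ otherwise. Define
\[
T_k(\vec f)=\frac{k^{\theta_I(\beta-1)}}{|Q_{2k}|^m}\,\chi_{B_0}\prod_{i=1}^m\int_{B_i}f_i,
\qquad\text{so that}\quad
\|T_k\|_{\vec w}=\frac{k^{\theta_I(\beta-1)}}{|Q_{2k}|^m}\prod_i\sigma_i(B_i)^{\theta_i}.
\]

First, we estimate this norm from above. Let $\vec w\in A_{\vec P}$ and $A'=[\vec w]_{A_{\vec P}}^{1/p}$. Put $\epsilon_{i,s}=\sigma_i(Q_{s+1}\setminus Q_s)/\sigma_i(Q_{s+1})\le1$. H\"older's inequality gives $\prod_i\sigma_i(E)^{\theta_i}\ge|E|^m$ for measurable $E$. So $\prod_i\epsilon_{i,s}^{\theta_i}\ge2^{-m}/A'$, and hence $\max_{i\in I}\epsilon_{i,s}\gtrsim(A')^{-1/\theta_I}$. With $t=k(A')^{-1/\theta_I}$, we obtain
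\begin{equation}\label{eq:up}
\|T_k\|_{\vec w}\le k^{\theta_I(\beta-1)}A'\prod_{s=k}^{2k-1}\prod_{i\in I}(1-\epsilon_{i,s})^{\theta_i}\le(A')^\beta\,t^{\theta_I(\beta-1)}e^{-ct}\lesssim[\vec w]_{A_{\vec P}}^{\beta/p}.
\end{equation}

Next, let $A\ge k^{\theta_I}$, and take $\vec u$ from Section~\ref{sec:weights} with $k_i=k$ for $i\in I$, $k_i=1$ otherwise, and $j\notin I$. By (\ref{eq:prod}), for $s\ge k$,
\[
\tau_i(Q_s)\approx\bar\nu_i\sum_{s'=0}^s2^{s'd_i}\gtrsim\bar\nu_ik_i2^{sd_i}.
\]
Since $kd_i=n$ for $i\in I$, it follows that $\tau_i(B_i)\gtrsim\bar\nu_ik_i2^{2kd_i}$ for all $i$. Therefore
\begin{equation}\label{eq:low}
\|T_k\|_{\vec u}\gtrsim k^{\theta_I(\beta-1)}\prod_i(\bar\nu_ik_i)^{\theta_i}\gtrsim A\,k^{\theta_I(\beta-1)}.
\end{equation}

(i) Let $I$ omit a single index at which $\theta_i$ is smallest. Then $\Phi(\theta)=\min\{A,K_0^{\theta_I}\}$. Take $k=\lfloor\Phi(\theta)^{1/\theta_I}\rfloor$ and $T=T_k$. The assertion follows from (\ref{eq:up}) and (\ref{eq:low}).

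(ii) Let $\beta=1/\min_i\theta_i>1$, so that $\beta/p$ is the exponent in (\ref{eq:LMS}). By assumption the $\theta_i$ are not all equal, so $\theta_l\beta>1$ for some $l$. Then
\[
\varepsilon:=\theta_l(\beta-1)-(1-\theta_l)_+>0.
\]
Take $I=\{l\}$ and $T=\sum_{s\ge0}2^{-s\varepsilon/2}T_{2^s}$. By (\ref{eq:up}), $T$ satisfies (\ref{eq:LMS}). For $k=2^s$, use (\ref{eq:low}) with $A=k^{\theta_l}$. Then $A_0=1$ and $\tau_i=\pi_i$, so $[\tau_l]_{A_\infty}\lesssim k$ and $[\tau_i]_{A_\infty}\lesssim1$ for $i\ne l$. Thus the right-hand side of (\ref{eq:LS}) for $\vec u$ is $\lesssim Ak^{(1-\theta_l)_+}$. On the other hand, all the operators $T_k$ are positive, so
\[
\|T\|_{\vec u}\ge k^{-\varepsilon/2}\|T_k\|_{\vec u}\gtrsim A\,k^{(1-\theta_l)_++\varepsilon/2}.
\]
Letting $s\to\infty$ shows that (\ref{eq:LS}) fails.\qed

\end{document}
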